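\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bangle}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A converse to dihedral rigidity]{A converse to dihedral rigidity: positive scalar curvature and the filling radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which dihedral angles are compatible with positive scalar curvature and mean convex faces, for an arbitrary simple combinatorial type. We show that the answer is governed by the filling radius of the dual sphere, whose edges are given the exterior angles as lengths. We prove an existence theorem with a sharp constant, and a comparison theorem which matches it up to a logarithmic packing factor, uniformly in the dimension. In dimensions $n\ge5$, the integral form of the criterion produces the metric on the polytope itself, after at most one interior connected sum.
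\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{G14} proposed to study lower bounds on scalar curvature through the dihedral angles of mean convex polyhedra. His model statement is that a Riemannian cube with nonnegative scalar curvature and mean convex faces cannot have only acute angles. Li \cite{Li} asked which other types of polyhedra have such a property. Using capillary surfaces, he proved Gromov's dihedral rigidity conjecture for a large class of three-dimensional cones and prisms.

That conjecture says that the angles of a convex Euclidean polytope cannot all be decreased under these curvature conditions. It is now a theorem in every dimension; see Wang--Xie--Yu \cite{WXY}, Brendle \cite{Br}, Brendle--Wang \cite{BW} and Bi \cite{Bi}, and \cite{DR} for polyhedra that are not spin. It concerns only those angles which can be compared with a Euclidean model. For general angles, Gromov \cite{G24} found a necessary condition in terms of maps to a cube. The existence problem has been studied for non-obtuse angles in dimension three \cite{Yu}. We know of no published existence criterion that applies to every type in higher dimensions. In this paper we prove one, and we show that it is close to being necessary.

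Throughout, $P\subset\RR^n$ is a simple convex polytope, $n\ge3$, and $V$ is its set of facets. The sets of facets with a common point form the dual complex $K$, a triangulated $(n-1)$-sphere. We fix a number $\alpha_{uv}\in(0,\pi)$ for each edge $uv$ of $K$.

\begin{defi}
Let $L$ be a simplicial complex on $V$. An $L$-polyhedron is a compact oriented $n$-manifold with corners $X$, whose boundary is divided into faces $F_v=\{y_v=0\}$, $v\in V$. Here the $y_v\ge0$ are smooth, and those vanishing at a point are the corner coordinates of a chart there. We require $F_\tau=\bigcap_{v\in\tau}F_v$ to be empty unless $\tau\in L$. Faces may be empty or disconnected.
\end{defi}

A partition of unity subordinate to small neighborhoods of the faces gives a \emph{nerve map} $\partial X\to|L|$, unique up to homotopy. When $L=K$, we call its degree the degree of $X$. Thus $P$ is a $K$-polyhedron of degree one. Let $\nu_v$ be the outward unit normal of $F_v$, so that $\measuredangle(\nu_u,\nu_v)$ is $\pi$ minus the dihedral angle.

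\begin{defi}\label{def.adm}
A metric on a $K$-polyhedron is $\alpha$-admissible if it has scalar curvature $R>0$, each face has mean curvature $H>0$, and $\measuredangle(\nu_u,\nu_v)>\alpha_{uv}$ along $F_u\cap F_v$. We denote by $t(P,\alpha)$ the supremum of all $t$ such that some $K$-polyhedron of nonzero degree has a $t\alpha$-admissible metric.
\end{defi}

Let $d$ be the path metric on $V$ for the edge lengths $\alpha_{uv}$. The Vietoris--Rips complex $\VR_r$ consists of the subsets of $V$ of diameter at most $r$. Put
\[
r(P,\alpha)=\min\{r\ge\max\alpha:\ [K]=0\text{ in }H_{n-1}(\VR_r;\QQ)\},
\]
and define $r_\ZZ(P,\alpha)$ in the same way with integer coefficients. These are discrete versions of twice the filling radius \cite{G83,LMO}, and both can be computed by linear algebra. With $r=r(P,\alpha)$, let $q$ be the largest number of points with mutual distances at least $r/10$ in a ball of radius $2r$ in $(V,d)$. Our first theorem is:

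\begin{theo}\label{thm.main}
For every $n\ge3$, every $P$ and every $\alpha$,
\begin{equation}\label{eq.main}
\frac{\arccos(-1/n)}{r(P,\alpha)}\le t(P,\alpha)\le\frac{4000\log(2q)}{r(P,\alpha)}.
\end{equation}
\end{theo}

The constant on the left is sharp. The regular simplex has $\alpha\equiv r(P,\alpha)=\arccos(-1/n)$, and $t(P,\alpha)\le1$ by dihedral rigidity \cite{DR}. The same constant is twice the filling radius of the round $S^{n-1}$ \cite{Ka}. The number $q$ is at most the number of facets, and it is also bounded in terms of the doubling constant of $(V,d)$.

For $n\ge5$ we can prescribe the polyhedron completely, under a finer hypothesis. For distinct $u,v\in V$ which are not adjacent in $K$, put $\alpha_{uv}=d(u,v)$.

\begin{defi}
For $\tau\subset V$, let $\cG_\tau$ be the convex set of positive definite matrices $(G_{uv})_{u,v\in\tau}$ with unit diagonal and $\arccos G_{uv}>\alpha_{uv}$ for $u\neq v$. The sets $\tau$ with $\cG_\tau\ne\emptyset$ form a simplicial complex $\cS$.
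\end{defi}

This extends Moussong's nerve \cite{Mo} to arbitrary angles. The inclusion $K\subset\cS$ is necessary for an admissible metric on $P$, as one sees from the normals at a vertex. Let $P^\sharp$ be the interior connected sum of $P$ with the nontrivial linear $S^{n-2}$-bundle over $S^2$. It has the same faces as $P$.

\begin{theo}\label{thm.exact}
Let $n\ge5$ and assume $K\subset\cS$.
\begin{enumerate}
\item If $[K]=0$ in $H_{n-1}(\cS;\ZZ)$, then $P^\sharp$ has an $\alpha$-admissible metric.
\item If the inclusion $S^{n-1}\cong|K|\to|\cS|$ is zero in $\Omega^{\rm spin}_{n-1}(\cS)$, for instance if it is null-homotopic, then $P$ has an $\alpha$-admissible metric.
\end{enumerate}
All hypotheses of (1) hold when $r_\ZZ(P,\alpha)<\arccos(-1/n)$.
\end{theo}

\begin{coro}\label{cor}
Let $n\ge5$.
\begin{enumerate}
\item If every facet of $P$ can be reached from a fixed facet in at most $k$ steps between adjacent facets, then $P$ has an admissible metric for $\alpha\equiv\pi/(k+1)$.
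\item If $P$ has $N$ vertices, then $P^\sharp$ has an admissible metric for $\alpha\equiv c_nN^{-1/(n-1)}$, where $c_n>0$ depends only on $n$.
\end{enumerate}
\end{coro}

For $k\geq2$, statement (1) fails with any constant larger than $\pi/k$; see Section 4. Our results stop short of an exact characterization of the admissible angles. We do not know whether the logarithm in \eqref{eq.main} can be removed, and we do not decide when the summand in $P^\sharp$ is needed.

We now describe the proofs and the organization of the paper. A filling of $K$ in $\cS$ yields a bordism with corners from a polyhedron that is easily made admissible to $P$. This bordism has corners which do not occur in $K$. Those of codimension at least three are removed by a version of the surgery of Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY}; compare \cite{LM,Ca}. The unwanted corners of codimension two are then isolated, and each can be bevelled along a shortest path in $K$. This is where the metric $d$ enters. These two operations are established in Section 2, with a calculation deferred to the appendix.

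In Section 3 we prove the lower bound in \eqref{eq.main}. To pass from homology to bordism we use manifolds with singularities, as Jung and F\"uhring did for closed manifolds \cite{RS,Fu}. Fillings were used in a related way to construct sweepouts in \cite{NRS}. In Section 4 we prove Theorem \ref{thm.exact} by cancelling handles one stratum at a time. Section 5 proves the upper bound, using Brendle's smoothing \cite{Br} and a theorem of Wang--Wang--Xie--Zhu \cite{WWXZ}. The device of an auxiliary parameter manifold, at a cost logarithmic in the number of coordinates, is also used in \cite{OAI}.

\section{Surgery along faces and corners}

\subsection{Preliminaries}
Our convention is that the unit ball has $H>0$. Since $\alpha$ is now defined on all pairs, Definition \ref{def.adm} makes sense for $\cS$-polyhedra. We call a polyhedron \emph{admissible} if it has an $\alpha$-admissible metric. The empty polyhedron is admissible.

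An \emph{$L$-bordism} is a compact oriented $(n+1)$-manifold with corners $\Omega$. It has faces $F_v(\Omega)$, subject to the same rule as before, and two further disjoint faces $\partial_-\Omega$ and $\partial_+\Omega$, its \emph{ends}. Each end is an $L$-polyhedron. We put $F_\emptyset(\Omega)=\Omega$. The ends of a $K$-bordism have the same degree, because their nerve maps extend over $\bigcup_vF_v(\Omega)$.

We will use the following model. Let $(D,g_D)$ be compact and let $m\ge3$. Suppose $\xi_v:D\to S^{m-1}$, $v\in\tau$, are smooth maps whose Gram matrix lies in $\cG_\tau$ at every point. Define
\[
E_\eta(D)=\{(s,\theta)\in D\times S^{m-1}:\bangle{\theta,\xi_v(s)}\ge\eta\text{ for }v\in\tau\}.
\]

\begin{lemm}\label{lem.model}
For small $\eta>0$, and then for small $\ep>0$, the metric $g_D+\ep^2g_{S^{m-1}}$ on $E_\eta(D)$ satisfies the three inequalities of Definition \ref{def.adm}.
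\end{lemm}

\begin{proof}
Rescale lengths by $\ep^{-1}$ around a point $s\in D$. As $\ep\to0$, the metric and the faces converge smoothly, uniformly in $s$, to the product of a Euclidean factor and an intersection of spherical caps. In the limit $R=(m-1)(m-2)$ and $H=(m-2)\eta/\sqrt{1-\eta^2}$. The cosines of the exterior angles are $(G_{uv}(s)-\eta^2)/(1-\eta^2)\le G_{uv}(s)$. All three inequalities are strict.
\end{proof}

\subsection{Drilling}

\begin{prop}\label{prop.drill}
Let $\Omega$ be an $\cS$-bordism with $X=\partial_-\Omega$ admissible, and let $\tau\in\cS$ or $\tau=\emptyset$. Let $D\subset F_\tau(\Omega)$ be a compact submanifold with trivial normal bundle. Assume that $D$ meets $X$ transversely in $\partial D$, and that it misses $\partial_+\Omega$ and all $F_v(\Omega)$ with $v\notin\tau$. Remove an open tube around $D$, and add its frontier to the negative end, rounding the resulting corner. If $D$ has codimension $m\ge3$ in $\Omega$, then the new negative end is admissible.
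\end{prop}

\begin{proof}
A neighborhood of $D$ is $D\times[0,\infty)^\tau\times\RR^{m-|\tau|}$, with normal coordinates $y_v$ and $z_j$. Put $S=\partial D$, which may be empty. Let $g$ be an admissible metric on $X$. Orthonormalize the gradients of these coordinates along $S$, taking the $y_v$ first. In the resulting normal frame, the inward normals $\xi_v=-\nu_v$ are the rows of the Cholesky factor of their Gram matrix $G:S\to\cG_\tau$, padded with zeros.

Since $\cG_\tau$ is convex and nonempty, $G$ extends smoothly over $D$, and hence so do the $\xi_v$. Extend $g|_S$ to a metric $g_D$. We take both extensions to be products in a collar of $S$.

The new negative end is the union, along $E_\eta(S)$, of $E_\eta(D)$ and the complement of a tube around $S$ in $X$. Fix a small $\eta$. By Lemma \ref{lem.neck}, for arbitrarily small $\ep$ the second piece has an admissible metric which ends in a cylinder over $(E_\eta(S),g|_S+\ep^2g_{S^{m-1}})$. It glues smoothly to the metric of Lemma \ref{lem.model}.
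\end{proof}

Drilling changes only the strata $F_{\sigma}$ with $\sigma\subset\tau$, and it creates no new type of corner.

\subsection{Bevelling}

\begin{prop}\label{prop.bevel}
Let $\Omega$ be an $\cS$-bordism with $X=\partial_-\Omega$ admissible. Suppose $uv\notin K$, and that $F_u(\Omega)\cap F_v(\Omega)$ misses $\partial_+\Omega$ and all other labelled faces. Let $u=u_0,u_1,\dots,u_j=v$ be a shortest edge path in $K$. Cut off this corner by $j-1$ consecutive new faces, labelled $u_1,\dots,u_{j-1}$. Then the new negative end is admissible.
\end{prop}

\begin{proof}
The operation replaces the normal quadrant of the corner by a convex polygonal region with $j$ vertices. We realize it inside $(X,g)$.

Let $S=F_u\cap F_v\subset X$, and use normal exponential coordinates $(s,z)$. At $s\in S$, the angle between $\xi_0=-\nu_u$ and $\xi_j=-\nu_v$ exceeds $d(u,v)=\sum_i\alpha_{u_{i-1}u_i}$. Dividing it proportionally gives smooth unit normal fields $\xi_1,\dots,\xi_{j-1}$ with $\measuredangle(\xi_{i-1},\xi_i)>\alpha_{u_{i-1}u_i}$. Define a normal field $c$ by $\bangle{c,\xi_0}=\bangle{c,\xi_j}=1$, and set
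\[
Y_i(s,z)=\bangle{z-\ep c(s),\xi_i(s)}+\ep-B|z|^2,\qquad 0<i<j.
\]
In a thin tube around $S$, whose radius depends on $B$ but not on $\ep$, we keep only the part of $X$ where all $Y_i\ge0$. Each $\xi_i$ is a positive combination of $\xi_0$ and $\xi_j$, so the part removed lies within distance $O(\ep)$ of $S$.

In the variable $z/\ep$, the normal sections converge to the region bounded by the tangent lines, with inward normals $\xi_0,\dots,\xi_j$, to the unit circle centered at $c$. For small $\ep$ the corners therefore have the required pattern and angles. The mean curvature of $\{Y_i=0\}$ is $-|\nabla Y_i|^{-1}$ times the tangential trace of $\nabla^2Y_i$. This is at least $2B-C-o(1)$, with $C$ independent of $B$. Choose $B$ large and then $\ep$ small.
\end{proof}

\section{Existence}

The goal of this section is the following statement.

\begin{theo}\label{thm.bordism}
Assume that $K\subset\cS$ and that $k[K]=0$ in $H_{n-1}(\cS;\ZZ)$ for some $k\ge1$. Then there is a $K$-bordism $\Omega$ such that $\partial_-\Omega$ is admissible and $\partial_+\Omega$ consists of $k$ equally oriented copies of $P$. Under the hypothesis of Theorem \ref{thm.exact}(2), we may take $k=1$ and $\Omega$ spin.
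\end{theo}

\subsection{The initial bordism}
Write $P=\{x:\bangle{x,e_v}\le1,\ v\in V\}$, and define $\mu:S^{n-1}\to\RR^V$ by $\mu_v(\theta)=\bangle{\theta,e_v}$. Let $\cU\subset\RR^V$ be the open set of vectors whose largest coordinates are indexed by a simplex of $\cS$. It contains $\mu(S^{n-1})$, and it contains $|\cS|$ in barycentric coordinates. For small $\delta$, normalizing the functions $(\mu_v-\max\mu+\delta)_+$ gives a nerve map $S^{n-1}\to|K|$. The straight homotopy from this map to $\mu$ preserves the set of largest coordinates. Thus, if $Y$ consists of $k$ copies of $S^{n-1}$, the map $\mu:Y\to\cU$ is null-homologous.

The complex bordism ring has polynomial generators $M_1,M_2,\dots$ whose underlying manifolds are disjoint unions of complex projective spaces and Milnor hypersurfaces. Each has a metric $g_i$ with $R>0$. By a theorem of Baas \cite{Ba}, complex bordism with singularities $M_1,M_2,\dots$ is integral homology. Since $Y$ is stably complex, this gives a compact oriented $n$-manifold with corners $W$ and an extension $\mu:W\to\cU$ with the following properties.
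\begin{itemize}
\item The faces of $W$ are $Y$ and $\partial_1W,\dots,\partial_JW$, and $Y$ is disjoint from the others.
\item There are compatible product decompositions $\bigcap_{i\in I}\partial_iW=B_I\times\prod_{i\in I}M_i$, and on this set $\mu$ factors through $B_I$.
\end{itemize}

Choose compatible collars, away from $Y$, with coordinates $t_i\in[0,4)$. On the set where $t_i<3$ for all $i\in I$, the manifold splits off the factor $\prod_{i\in I}M_i$. We call a function \emph{basic} if on each such set it is independent of this factor. We call a metric basic if on each such set it is the Riemannian product of $\sum_{i\in I}g_i$ and a metric on the other factor. Extending over the collars, from the deepest faces outward, gives a basic metric on $W$. The same procedure makes $\mu$ smooth and basic, without changing it on $Y$; see also \cite{Fu}.

Let $\zeta$ be smooth, with $\zeta(0)=1$, $\zeta'<0$ on $[0,2)$, and $\zeta=0$ on $[2,\infty)$. The functions $\chi_i=\zeta(t_i)$, extended by zero, are basic. The set
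\[
W'=\Big\{\sum_i\chi_i\le\tfrac12\Big\}
\]
is a smooth compact manifold with boundary $Y\sqcup Y'$, and
\begin{equation}\label{eq.chi}
\max_i\chi_i\ge\frac1{2J}\quad\text{on }Y'.
\end{equation}
In the spin case we take for $W'$ a spin null-bordism of $\mu|_Y$, so that $Y'=\emptyset$.

By Sard's theorem, after adding a small constant vector to $\mu$, both $\mu$ and $\mu|_{\partial W'}$ are transverse to all diagonals of $\RR^V$. For a large constant $T$, put
\[
\Omega_0=\{(x,s)\in W'\times\RR:\ \max_v\mu_v(x)\le s\le T\},\qquad y_v=s-\mu_v(x).
\]
The top face $\{s=T\}$ meets no face $\{y_v=0\}$, and we give it an arbitrary label from $V$. By transversality and the definition of $\cU$, the manifold $\Omega_0$ is an $\cS$-bordism. Its negative end $X_0$ lies over $Y'$.

The substitution $(\theta,s)\mapsto\theta/s$ identifies each component of the positive end with $P$ minus a small ball, up to the small transverse perturbation just made. We fill in these balls by attaching copies of $D^n\times[0,1]$ to the top face along a collar of $Y$, and we round the new corner in the top face. Now $\partial_+\Omega_0$ consists of $k$ copies of $P$. In the spin case $\Omega_0$ is spin.

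\subsection{The initial metric}

\begin{lemm}\label{lem.initial}
The polyhedron $X_0$ is admissible.
\end{lemm}

\begin{proof}
We may assume $Y'\ne\emptyset$. In this proof the top face is treated as having its own label, with defining function $T-s$. All defining functions are basic, and $X_0\subset Y'\times\RR$ inherits a basic metric $g$.

We first arrange the angles. Choose $\delta$ so small that at every point the set $\{v:y_v\le2\delta\}$ indexes a nonempty stratum, and the corresponding $dy_v$ are independent. Let $\omega$ be a cutoff equal to $1$ on $[0,\delta]$ and supported in $[0,2\delta)$. The functions
\[
\omega_\sigma=\prod_{v\in\sigma}\omega(y_v)\prod_{v\notin\sigma}(1-\omega(y_v))
\]
form a basic partition of unity. On the support of $\omega_\sigma$, define an inner product $g_\sigma^*$ on covectors as follows. The $dy_v$, $v\in\sigma$, have a fixed Gram matrix from $\cG_\sigma$. Their $g$-orthogonal complement remains orthogonal to them and keeps its inner product. Replace $g$ by the metric dual to $\sum_\sigma\omega_\sigma g^*_\sigma$. It is basic, and it satisfies the angle inequalities by convexity of the sets $\cG_\tau$. Also $|dy_v|=1$ on $F_v$.

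Next we find a basic function $\psi$ with $\partial_{\nu_v}\psi>0$ on $F_v$ for all $v$. We argue by downward induction on codimension, starting from $\psi=0$. Suppose the inequalities hold on the strata of codimension greater than $j$, and hence near them. Given $|\sigma|=j$, solve $\sum_{v\in\sigma}a_v\bangle{dy_v,dy_u}=1$, $u\in\sigma$, near $F_\sigma$. Take a cutoff $\omega'$, depending only on the functions $y_v$, which is supported near $F_\sigma$ and away from the faces $F_u$ with $u\notin\sigma$. We require $\omega'=1$ on the part of $F_\sigma$ not yet treated. Adding $-B\omega'\sum_{v\in\sigma}a_vy_v$ to $\psi$ increases each $\partial_{\nu_u}\psi$, $u\in\sigma$, by $B\omega'$ on $F_\sigma$. It has no effect on the other strata of codimension at least $j$. A large $B$ completes the induction step.

Finally, let $g_\Lambda$ be obtained from $g$ by replacing each $g_i$ with $e^{-2\Lambda\chi_i}g_i$. Gradients of basic functions are unchanged, and therefore so are the angles. The warped product formulas and \eqref{eq.chi} give, for $\Lambda\ge1$,
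\[
R(g_\Lambda)\ge ce^{\Lambda/J}-C\Lambda^2,\qquad H\ge-C\Lambda,\qquad|\Delta_{g_\Lambda}\psi|\le C\Lambda.
\]
Consider $e^{2B\Lambda\psi}g_\Lambda$. Its mean curvature has the sign of $H+(n-1)B\Lambda\partial_\nu\psi$, which is positive for a fixed large $B$. Its scalar curvature has the sign of
\[
R(g_\Lambda)-2(n-1)B\Lambda\Delta_{g_\Lambda}\psi-(n-1)(n-2)B^2\Lambda^2|d\psi|^2\ge ce^{\Lambda/J}-C'\Lambda^2.
\]
This is positive for large $\Lambda$.
\end{proof}

\subsection{Removing the unwanted corners}

\begin{proof}[Proof of Theorem \ref{thm.bordism}]
Start with $\Omega_0$. Consider the simplices $\tau\in\cS\setminus K$ with $|\tau|\ge3$, in order of decreasing size. No set containing such a $\tau$ belongs to $K$. So when we reach $\tau$, the stratum $F_\tau$ meets no other labelled face, and it misses the positive end. Apply Proposition \ref{prop.drill} with $D=F_\tau$. This makes $F_\tau$ empty.

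Now every corner of codimension at least three belongs to $K$. Hence each remaining corner $F_u\cap F_v$ with $uv\notin K$ satisfies the hypotheses of Proposition \ref{prop.bevel}. Bevelling all of them gives a $K$-bordism. The negative end is admissible at every stage, by Lemma \ref{lem.initial} and the two propositions. We have only removed subsets of $\Omega_0$, so a spin structure is retained.
\end{proof}

We can now prove the lower bound in Theorem \ref{thm.main}.

\begin{proof}
Since $r(P,t\alpha)=t\,r(P,\alpha)$, it suffices to find an $\alpha$-admissible polyhedron of nonzero degree when $r=r(P,\alpha)<\arccos(-1/n)$. Choose $\ell$ with $r<\ell<\arccos(-1/n)$. The $j\times j$ matrix with unit diagonal and all other entries $\cos\ell$ has eigenvalues $1-\cos\ell$ and $1+(j-1)\cos\ell$. It is positive definite for $j\le n+1$. Every edge $uv$ of $\VR_r$ has $\alpha_{uv}\le r$. Therefore $\cS$ contains the $n$-skeleton of $\VR_r$, which contains $K$. It follows that $k[K]=0$ in $H_{n-1}(\cS;\ZZ)$ for some $k\geq1$. Theorem \ref{thm.bordism} gives an admissible $K$-polyhedron of degree $k$.
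\end{proof}

With $r_\ZZ$ in place of $r$ we get $k=1$. This proves the last assertion of Theorem \ref{thm.exact}.

\section{Prescribing the polyhedron}

We use the handle trading theorem \cite{Wa}. Let $Z^j$ be a compact bordism which is a product along its sides. If $(Z,\partial_+Z)$ is $c$-connected and $c\le j-4$, then $Z$ is obtained from a collar of $\partial_+Z$ by attaching handles of index greater than $c$, away from the sides.

\begin{proof}[Proof of Theorem \ref{thm.exact}]
Take $\Omega$ from Theorem \ref{thm.bordism}, with $k=1$. In case (1), form the boundary connected sum, at an interior point of $\partial_+\Omega$, with the nontrivial $D^{n-1}$-bundle over $S^2$. Then $X_+=\partial_+\Omega$ is $P^\sharp$ in case (1) and $P$ in case (2). We shall turn $\Omega$ into $X_+\times[0,1]$ while keeping its negative end admissible. This proves the theorem.

We argue by downward induction on $j$, from $n$ to $0$. Suppose $\Omega$ is a product near all strata $F_\sigma(\Omega)$ with $|\sigma|>j$. Fix $\tau\in K\cup\{\emptyset\}$ with $|\tau|=j$. Then $Z=F_\tau(\Omega)$ is a bordism of dimension $n+1-j$, and it is a product along its sides. Its positive end $F_\tau(X_+)$ is nonempty, connected and simply connected.

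We first make $(Z,\partial_+Z)$ be $(2-j)$-connected. There is nothing to do if $j\ge3$. Otherwise we use surgeries on framed spheres $S^i$ in the interior of $Z$. Such a sphere has a neighborhood in $\Omega$ of the form $S^i\times\operatorname{Cone}(\Gamma)$, where $\Gamma$ is the intersection of $S^{n-i}$ with $j$ coordinate half-spaces. Replacing it by $D^{i+1}\times\Gamma$ performs the usual surgery on $Z$. It changes neither end of $\Omega$, and among the strata it changes only the $F_\sigma$ with $\sigma\subset\tau$. For $i=0,1$ we choose the framing so that the orientation of $\Omega$, and in case (2) its spin structure, extend.
\begin{itemize}
\item If $j=2$, we make $Z$ connected.
\item If $j=1$, we make $Z$ connected and simply connected. This is possible because $Z$ is orientable and has dimension at least $5$.
\item If $j=0$, we do the same, and then kill the kernel of $w_2:\pi_2(\Omega)\to\ZZ/2$. Its elements are represented by embedded framed spheres, and $\dim\Omega\ge6$. In case (2) we obtain $\pi_2(\Omega)=0$. In case (1), $X_+$ contains a sphere on which $w_2\ne0$, so $\pi_2(X_+)\to\pi_2(\Omega)$ is onto.
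\end{itemize}

Since $n\ge5$, we have $2-j\le\dim Z-4$. Hence $Z$ is built from a collar of $\partial_+Z$ by handles of index $i\ge3-j$. For $j\geq3$ any handle decomposition has this property. The cocore $D$ of the last handle is a disc with boundary in $\partial_-\Omega$. It has codimension $i$ in $Z$, and therefore codimension $i+j\ge3$ in $\Omega$. Drilling out $D$ removes this handle from $Z$, and it preserves admissibility by Proposition \ref{prop.drill}.

After finitely many steps $Z$ is a product, compatibly with its sides. Using collars, the product structure extends to a neighborhood of $Z$ in $\Omega$. The other strata of codimension at least $j$ have not been touched. We treat every $\tau$ of size $j$ in this way, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $v_0$ be the given facet, and note that $\alpha=\pi/(k+1)\le\pi/2$. A regular spherical simplex with $j$ vertices and edge length $\alpha$ has circumradius $\rho<\alpha$, since
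\[
\cos^2\rho=\frac{1+(j-1)\cos\alpha}{j}>\cos^2\alpha.
\]
Given $\sigma\in K$, we may thus choose independent unit vectors indexed by $\sigma$, with mutual angles slightly larger than $\alpha$, all at distance less than $\alpha$ from their center. If $v_0\notin\sigma$, add a vector close to the antipode of the center and outside their span. Its angles with the others exceed $\pi-\alpha=k\alpha$. Hence $\sigma\cup\{v_0\}\in\cS$ for every $\sigma\in K$. So $K$ contracts in $\cS$, and Theorem \ref{thm.exact}(2) applies.

(2) Give $|K|$ the piecewise Euclidean metric with unit edges. By Gromov's filling radius inequality \cite{G83}, $[K]$ bounds integrally within distance $C_nN^{1/(n-1)}$ of $|K|$ in $L^\infty(|K|)$. Subdivide the filling finely and send each of its vertices to a nearby vertex of $K$, as in Lemma \ref{lem.embed} below. On $V$, the edge path metric is at most a dimensional multiple of the piecewise Euclidean one. So for constant $\alpha$ we obtain $r_\ZZ(P,\alpha)\le C_n'\alpha N^{1/(n-1)}$, and Theorem \ref{thm.exact}(1) applies.
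\end{proof}

To see that (1) is asymptotically sharp, let $k\geq 2$. Consider the points $(\sin(j\pi/k)\,\xi,\cos(j\pi/k))$, where $0\le j\le k$ and $\xi$ runs through a fine net of $S^{n-2}$. Perturb them generically on $S^{n-1}$, and let $P$ be the polar of their convex hull. Every facet of $P$ is within $k$ steps of the top one, and all exterior angles are at most $\pi/k+o(1)$. Dihedral rigidity \cite{WXY,Bi} then excludes any constant $\alpha>\pi/k$.

\section{The comparison theorem}

In this section we prove the upper bound in Theorem \ref{thm.main}. We write $\|\cdot\|_{\tr}$ for the sum of the singular values. We use the strict case of the scalar-mean comparison theorem.

\begin{theo}[Wang--Wang--Xie--Zhu \cite{WWXZ}]\label{thm.wwxz}
Let $M^k$, $k\geq3$, be a compact oriented Riemannian manifold with smooth boundary and $R>0$. If a smooth map $G:\partial M\to S^{k-1}$ satisfies $H>\|dG\|_{\tr}$, then $\deg G=0$.
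\end{theo}

\subsection{Families of normal vectors}

\begin{prop}\label{prop.family}
Suppose there is an admissible $K$-polyhedron $X$ of nonzero degree. Let $A$ be a closed oriented manifold. Let $G_v:A\to S^{n-1+\dim A}$, $v\in V$, be smooth maps with $|G_u-G_v|\le\alpha_{uv}/100$ for all edges $uv$ of $K$. Then the map
\[
|K|\times A\to S^{n-1+\dim A},\qquad(p,a)\mapsto\frac{\sum_vp_vG_v(a)}{|\sum_vp_vG_v(a)|}
\]
has degree zero.
\end{prop}

\begin{proof}
Put $\ep=1/100$. Choose $y_v$ with $|\nabla y_v|=1$ near $F_v$, and write $\nu_v=-\nabla y_v$. Following \cite{Br}, set
\[
p_v=e^{-\lambda y_v},\qquad X_\lambda=\Big\{\sum_vp_v\le1\Big\},
\]
and let $\lambda\to\infty$. At a point of $\partial X_\lambda$, call $v$ \emph{near} if $y_v\le\lambda^{-1/2}$. The other indices contribute $O(\lambda^2e^{-\sqrt\lambda})$ to all estimates below, and we absorb these terms in the errors. The near indices span a simplex of $K$, and they satisfy $\measuredangle(\nu_u,\nu_v)>\alpha_{uv}$.

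Their normals are uniformly independent, so $\bar\nu=\sum_vp_v\nu_v$ is bounded away from zero. Thus $\partial X_\lambda$ is smooth, with unit normal $N=\bar\nu/|\bar\nu|$. Its second fundamental form is $\lambda|\bar\nu|^{-1}\sum_vp_v\,\nu_v^\top\otimes\nu_v^\top+O(1)$. With $h=\lambda|\bar\nu|^{-1}\sum_vp_v|\nu_v^\top|^2$, we have along $\partial X_\lambda$
\[
H=h+O(1),\qquad|\nabla N|\le h+O(1),\qquad\nabla p_v=\lambda p_v\nu_v^\top.
\]

Choose a smooth $\chi:\RR\to[0,1]$ which vanishes on $(-\infty,-\frac34]$, equals $1$ on $[-\frac12,\infty)$, and has $|\chi'|\le5$. Put $\chi_v=\chi(\bangle{\nu_v,N})$. Since $\sum_vp_v\bangle{\nu_v,N}\ge0$, we have $Z=\sum_vp_v\chi_v\ge\frac14$. Define
\[
p_v'=p_v\chi_v/Z,\qquad\bar G=\sum_vp_v'G_v,\qquad G=\bar G/|\bar G|
\]
on $\partial X_\lambda\times A$. For near $v$ we have $|G_v-\bar G|\le\pi\ep$, so $|\bar G|\ge1-\pi\ep$. The near coordinates of $p'$ define, up to a negligible error, a map to $|K|$ homotopic to the nerve map. It therefore suffices to show that $\deg G=0$.

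If $v$ is near and $\chi_v\ne0$, then $\measuredangle(\nu_v,N)\le4|\nu_v^\top|$. The hypothesis on the maps $G_v$ then gives
\[
|G_v-\bar G|\le4\ep\Big(|\nu_v^\top|+\sum_up_u'|\nu_u^\top|\Big).
\]
The derivative along $\partial X_\lambda$ is $d_x\bar G=Z^{-1}\sum_v(G_v-\bar G)\,d(p_v\chi_v)$. By the Cauchy--Schwarz inequality,
\[
\|d_x\bar G\|_{\tr}\le8\ep\lambda\sum_vp_v'|\nu_v^\top|^2+20\pi\ep h+O(1)\le95\ep h+O(1).
\]
Hence $\|d_xG\|_{\tr}\le H+O(1)$, uniformly on $A$.

Let $E_\lambda\subset\partial X_\lambda$ be the set where at least two indices are near. Its area tends to zero. Outside $E_\lambda$ we have $d_xG=o(1)$, while $H$ is bounded below by a positive constant. We can therefore choose a smooth function $b$ on $\partial X_\lambda$ with
\[
b>\sup_A\|d_xG\|_{\tr},\qquad\|(H-b)_-\|_{L^{n-1}}\to0.
\]
The flow of a fixed vector field transverse to all faces shows that the $X_\lambda$ are uniformly bi-Lipschitz to $X$. So the trace embedding $H^1(X_\lambda)\to L^{2(n-1)/(n-2)}(\partial X_\lambda)$ has uniformly bounded norm. Since $R\ge c>0$, H\"older's inequality shows that the form
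\[
\int_{X_\lambda}\Big(\frac{4(n-1)}{n-2}|\nabla u|^2+Ru^2\Big)+2\int_{\partial X_\lambda}(H-b)u^2
\]
is positive definite for large $\lambda$.

Let $u>0$ be its first eigenfunction. The metric $u^{4/(n-2)}g$ has positive scalar curvature, and its boundary mean curvature is $u^{-2/(n-2)}b$. This exceeds $\|d_xG\|_{\tr}$ measured in the new metric. Take the product with a sufficiently large multiple of any metric on $A$. Then Theorem \ref{thm.wwxz} applies to $X_\lambda\times A$ and gives $\deg G=0$.
\end{proof}

\subsection{From the filling radius to a family}
Write $r=r(P,\alpha)$ and assume $r\ge20\pi$. Let $Q\subset V$ be a maximal set with mutual distances at least $r/10$. Define $f:V\to\RR^Q$ by $f_z(v)=\min\{d(v,z),r\}$, and extend $f$ linearly over $|K|$. Let $U$ be the compact set of points within $\ell^\infty$-distance $r/10$ of $f(V)$. The image of each simplex of $K$ has $\ell^\infty$-diameter at most $\pi$, so $f(|K|)\subset U$.

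\begin{lemm}\label{lem.embed}
The class $f_*[K]\in H_{n-1}(U;\QQ)$ is nonzero.
\end{lemm}

\begin{proof}
Otherwise $f$ extends to a map $K'\to U$, where $K'\supset K$ is a finite complex in which $[K]$ vanishes rationally. Subdivide $K'$ until the image of each simplex has $\ell^\infty$-diameter at most $r/10$. To each vertex $x$ assign $v(x)\in V$ with $\|f(x)-f(v(x))\|_\infty\le r/10$. For $x\in|K|$, we take a vertex of the smallest simplex of $K$ containing $x$.

If $v,v'$ are assigned to adjacent vertices, then $\|f(v)-f(v')\|_\infty\le3r/10$. Pick $z\in Q$ with $d(v,z)\le r/10$. Then $d(v',z)\le4r/10$, so $d(v,v')\le r/2$. We obtain a simplicial map to $\VR_{r/2}$ whose restriction to $|K|$ is homotopic to the inclusion. Thus $[K]$ vanishes in $\VR_{r/2}$. Since $r/2\ge\max\alpha$, this contradicts the definition of $r$.
\end{proof}

We now finish the proof of Theorem \ref{thm.main}.

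\begin{proof}
In a $K$-polyhedron of nonzero degree every edge of $K$ occurs, so a $t\alpha$-admissible metric forces $t\alpha<\pi$. The number $q$ does not change when $\alpha$ is scaled. It therefore suffices to show that no admissible $K$-polyhedron of nonzero degree exists when $r\ge4000\log(2q)$.

By Lemma \ref{lem.embed} and Alexander duality, some rational cycle of dimension $|Q|-n$ in $\RR^Q\setminus U$ has nonzero linking number with $f_*[K]$. By Thom's theorem \cite{Th}, a nonzero multiple of it is represented by a smooth map $\iota:A\to\RR^Q\setminus U$, with $A$ closed and oriented. Thus
\[
x(p,a)=f(p)-\iota(a)
\]
defines a map $|K|\times A\to\RR^Q\setminus\{0\}$ of nonzero degree, and $\|x\|_\infty\ge r/10-\pi\ge r/20$.

Define $\kappa$ by $\sinh(\kappa r/20)=\sqrt q$. Let $\Psi(x)$ be the Euclidean unit vector in the direction $(\sinh\kappa x_z)_{z\in Q}$. The map $\Psi$ preserves the sign of each coordinate, so it is homotopic to radial projection.

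On a simplex of $K$ with vertex $u$, the coordinate $f_z$ is constant unless $d(u,z)\le2r$. So at most $q$ coordinates vary there. As $p$ moves in this simplex, the identity $\cosh^2=1+\sinh^2$ gives
\[
|d\Psi(\dot x)|^2\le\kappa^2\|\dot x\|_\infty^2\,\frac{q+\sum_z\sinh^2\kappa x_z}{\sum_z\sinh^2\kappa x_z}\le2\kappa^2\|\dot x\|_\infty^2.
\]
Since $\operatorname{arsinh}\sqrt q\le1.3\log(2q)$, we have $\sqrt2\kappa\le1/100$. Hence the maps $G_v(a)=\Psi(x(v,a))$ satisfy $|G_u-G_v|\le\alpha_{uv}/100$ on the edges of $K$. By the same estimate, $\sum_vp_vG_v(a)$ lies within $\pi/100$ of $\Psi(x(p,a))$. Its normalization therefore has nonzero degree. By Proposition \ref{prop.family}, no admissible $K$-polyhedron of nonzero degree exists.
\end{proof}

\appendix
\section{}

We construct the neck used in Proposition \ref{prop.drill}. The idea is to make the faces conical and strictly mean convex first. The bending of \cite{GL} then has no effect on them.

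\begin{lemm}\label{lem.neck}
Let $(X,g)$ be admissible. Let $S\subset F_\tau$ be a closed submanifold, of codimension $m\ge3$ in $X$, which meets no face $F_v$ with $v\notin\tau$. Fix an orthonormal normal framing of $S$, and use it to regard $\xi_v=-\nu_v$ as maps $S\to S^{m-1}$. For every sufficiently small $\eta>0$ there are arbitrarily small $\ep>0$ with the following property. The complement of a tube around $S$ has a metric which satisfies the inequalities of Definition \ref{def.adm} and ends in a product cylinder over $(E_\eta(S),g|_S+\ep^2g_{S^{m-1}})$.
\end{lemm}

\begin{proof}
Extend $X$ and its faces slightly, and use normal exponential coordinates $(s,z)$, with $\rho=|z|\le\rho_0$ and $\theta=z/\rho$. Then $g=d\rho^2+g_\rho$. Let $y_v$ be the signed distance to $F_v$, so that $y_v=\bangle{z,\xi_v(s)}+O(\rho^2)$.

\emph{Step 1: the faces.} For small $\beta>0$, choose a smooth function $\varphi(\rho)$ with $\varphi(0)=0$, whose derivative is a smoothing of $\min\{\eta,\beta\rho^{-1/2}\}$ satisfying
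\[
0<\varphi'\le\eta,\qquad-\tfrac12\varphi'\le\rho\varphi''\le0,\qquad\varphi'=\eta\text{ near }0.
\]
Replace $y_v$ by $Y_v=y_v-\varphi(\rho)$ for $v\in\tau$. We cut $\varphi$ off on $[\rho_0/2,\rho_0]$. This is harmless for small $\beta$, since $\varphi\to0$ in $C^2$ there.

The normals change by $O(\eta+\rho_0)$, so the angle inequalities persist. On $\{Y_v=0\}$ we have $\bangle{\nabla\rho,\nabla Y_v}=O(\eta+\rho)$. For $\rho\le\rho_0/2$, taking traces along this hypersurface,
\begin{align*}
|\nabla Y_v|H&=-\tr\nabla^2y_v+\varphi''|\nabla^\top\rho|^2+\varphi'\tr\nabla^2\rho\\
&\ge c+\big(m-2-\tfrac12-O(\eta+\rho)\big)\frac{\varphi'}{\rho}\ \ge\ c+\frac{\varphi'}{4\rho}.
\end{align*}
Here $c>0$ comes from the mean convexity of $F_v$, and $\eta,\rho_0$ are small.

Near $S$ we now have $\varphi=\eta\rho$ and $H\ge\eta/(8\rho)$. In a much thinner tube, cut off the difference $y_v-\bangle{z,\xi_v(s)}$. This changes $\nabla Y_v$ by $O(\rho)$ and $H$ by $O(1)$, so the inequalities survive. For some $\rho_1>0$, the part $\{0<\rho\le\rho_1\}$ of the new region is exactly $(0,\rho_1]\times E_\eta(S)$. Throughout these deformations the faces stay transverse to each other and to the level sets of $\rho$. So the diffeomorphism type of the complement of a tube does not change.

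\emph{Step 2: the metric.} In any metric $dt^2+h_t$ on an interval times $E_\eta(S)$, the $t$-lines are geodesics tangent to the faces. Hence the mean curvatures and angles of the faces equal those computed in the slice $(E_\eta(S),h_t)$. In particular, every metric $dt^2+g_{\rho(t)}$ with $\rho(t)\le\rho_1$ satisfies the boundary inequalities.

Let $\dot\rho=-\sqrt{1-b(\rho)}$, and let $H_\rho$ be the mean curvature of the tube of radius $\rho$. The Gauss and Riccati equations give
\[
R(dt^2+g_{\rho(t)})=(1-b)R(g)+bR(g_\rho)-2\ddot\rho H_\rho,\qquad\ddot\rho=-b'/2.
\]
After decreasing $\rho_1$, we have $R(g_\rho)\ge\rho^{-2}$ and $0<H_\rho\le m/\rho$. Take $b=(\rho_2/\rho)^{1/(2m)}$, cut off to zero on $[\rho_1/2,\rho_1]$. For small $\rho_2$, the scalar curvature is positive on that interval because $R(g)>0$. On $[\rho_2,\rho_1/2]$ it is at least $b/(2\rho^2)$.

The function $\rho(t)$ reaches $\rho_2$ in finite time with $\dot\rho=0$, and we continue it as a constant. The scalar curvature is affine in $\ddot\rho$ and positive on both sides of the junction, so the junction can be smoothed. The metric now ends in $dt^2+g_\ep$, where $\ep=\rho_2$ is as small as we wish.

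\emph{Step 3: the cross-section.} Let $h_a$, $0\le a\le1$, be the segment from $g_\ep$ to $g|_S+\ep^2g_{S^{m-1}}$, reparametrized to be constant near its endpoints. After rescaling lengths by $\ep^{-1}$, all these metrics converge to the model in the proof of Lemma \ref{lem.model}. So for small $\ep$ each $h_a$ satisfies the three inequalities. For large $T$, the metric $dt^2+h_{t/T}$ has positive scalar curvature. It satisfies the boundary inequalities by the observation in Step 2. Appending this cylinder completes the proof.
\end{proof}

\end{document}
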